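\documentclass[10pt,leqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\emph{\alph*})}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HN}{\mathrm{HC}^-}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\LO}{\mathrm{L}\Omega}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\fil}{\mathrm{fil}}
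\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}

\title{Filtered circle actions by commuting derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Raksit's universal properties for the derived de Rham complex and for Hochschild homology with its Hochschild--Kostant--Rosenberg (HKR) filtration, for any map of simplicial commutative rings, and we deduce the filtrations on negative and periodic cyclic homology. The method is to describe a filtered circle action strictly, as a family of commuting twisted derivations indexed by the simplices of the circle. The universal objects are then polynomial rings in each simplicial degree, and their homotopy is read off from $\Tor^{\Z[x]}_*(\Z,\Z)$. A final section identifies the resulting $\infty$-categories with Raksit's.
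\end{abstract}

\tableofcontents

\section{Introduction}

The derivations and the endomorphisms of a commutative ring belong to a single family. Given a scalar $t$, consider the linear operators $\partial$ satisfying
\[\tag{$\dagger$}
  \partial(1)=0,\qquad \partial(xy)=\partial(x)\,y+x\,\partial(y)+t\,\partial(x)\,\partial(y).
\]
For $t=0$ these are the derivations. For $t$ invertible, the rule says that $1+t\partial$ is a ring endomorphism.

Now let $X$ be a simplicial graded commutative ring. Suppose that each $n$-simplex of the circle $\Delta^1/\partial\Delta^1$ acts on $X_n$ by such an operator, of weight $1$, with the base point acting by zero. Suppose also that these operators commute with each other and are compatible with faces and degeneracies. We call $X$ a \emph{circle algebra}. For $t$ invertible, this structure is an action of the circle group. We will see that for $t=0$ it is Raksit's notion of an $h_+$-differential graded ($h_+$-dg) algebra, and that for $t$ a variable of weight $-1$ it is his notion of a filtered algebra with filtered circle action. With this description, the main theorems of \cite{Rak} follow from classical simplicial algebra.

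We state those theorems in \S\S\ref{in-dR}--\ref{in-HH}. Throughout, $A\to B$ is an arbitrary map of simplicial commutative rings.

\subsection{The derived de Rham complex}\label{in-dR}

Write $\LO^i_{B/A}$ for the $i$-th derived exterior power of the cotangent complex $\mathrm{L}_{B/A}$, and $\dR^{\ge\star}_{B/A}$ for Hodge-completed derived de Rham cohomology with its Hodge filtration. An $h_+$-dg algebra $X$ has differentials $X^i[1]\to X^{i+1}$, and totalizing them gives a complete filtered algebra $|X|^{\ge\star}$, its \emph{cohomology type}.

\begin{theorem}[{\cite[Theorem 1.1.1]{Rak}}; see \S\ref{dg-dr}]\label{thm-dR}\leavevmode
\begin{enumerate}
\item The $\infty$-category of $h_+$-dg simplicial commutative $A$-algebras $X$ with an $A$-algebra map $B\to X^0$ has an initial object $\LO^{+\bullet}_{B/A}$.
\item Its term $\LO^{+i}_{B/A}$ is equivalent to $\LO^i_{B/A}[i]$ for $i\ge0$ and vanishes for $i<0$. Its first differential is the universal derivation $B\to\mathrm{L}_{B/A}$.
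\item The filtered $\mathrm{E}_\infty$-$A$-algebras $|\LO^{+\bullet}_{B/A}|^{\ge\star}$ and $\dR^{\ge\star}_{B/A}$ are equivalent.
\end{enumerate}
\end{theorem}

\subsection{Hochschild homology}\label{in-HH}

Hochschild homology $\HH(B/A)$ is the free simplicial commutative $A$-algebra with $\mathrm{S}^1$-action on $B$. The central result is a filtered refinement of this description.

\begin{theorem}[{\cite[Theorem 1.2.3]{Rak}}; see \S\ref{fc-hh}]\label{thm-HH}\leavevmode
\begin{enumerate}
\item The $\infty$-category of $\Z_{\ge0}$-indexed filtered simplicial commutative $A$-algebras $X$ with a filtered $\mathrm{S}^1$-action and an $A$-algebra map $B\to X^0$ has an initial object $\HH_\fil(B/A)$.
\item $\HH_\fil(B/A)^0\simeq\HH(B/A)$ as simplicial commutative $A$-algebras with $\mathrm{S}^1$-action.
\item $\gr\,\HH_\fil(B/A)\simeq\LO^{+\bullet}_{B/A}$ as $h_+$-dg simplicial commutative $A$-algebras.
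\item The filtered object $\HH_\fil(B/A)$ is complete.
\end{enumerate}
\end{theorem}

These two theorems have the following consequence. Its first part is the HKR filtration, as in \cite[\S2.2]{BMS}. Its second part is due to Antieau \cite{Ant19}, following a $p$-adic version in \cite{BMS}.

\begin{theorem}[{\cite[Theorem 1.2.1]{Rak}}; see \S\ref{fc-hp}]\label{thm-HP}\leavevmode
\begin{enumerate}
\item $\HH(B/A)$ has a complete decreasing $\Z_{\ge0}$-indexed filtration with $\gr^i\simeq\LO^i_{B/A}[i]$.
\item $\HN(B/A)$ and $\HP(B/A)$ have complete decreasing $\Z$-indexed filtrations with
\[
  \gr^i\HN(B/A)\simeq\dR^{\ge i}_{B/A}[2i],\qquad \gr^i\HP(B/A)\simeq\dR_{B/A}[2i].
\]
They are exhaustive if $B$ is truncated and $\mathrm{L}_{B/A}$ has Tor-amplitude in $[0,1]$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

In \S\ref{ca} we define circle algebras and compute the free ones. We prove Theorem \ref{thm-dR} in \S\ref{dg}, and Theorems \ref{thm-HH} and \ref{thm-HP} in \S\ref{fc}. These three sections use no result of \cite{Rak}, nor the classical HKR theorem.

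Most of the work in \cite{Rak} goes into constructing the $\infty$-categories and functors in the statements. That work involves nonconnective derived rings (built from filtered monads and functor calculus), connectivity estimates for their symmetric powers, duality for bialgebras in $\infty$-categories, Koszul duality, and a Tate construction over bialgebras. None of these appears in \S\S\ref{ca}--\ref{fc}, where the structures are given by strict identities.

In \S\ref{cp} we prove that our $\infty$-categories are equivalent to those of \cite{Rak}, so that the theorems proved here are the same theorems. That section necessarily quotes the definitions of \cite{Rak}, and we list there what is quoted. It also shows that the universal properties hold against nonconnective targets. The body of \cite{Rak} extends the three theorems in part to nonconnective $A$ and $B$ and to other ``derived algebraic contexts''. We do not treat those extensions.

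\subsection{Related work}

In characteristic zero, To\"en--Vezzosi \cite{TV} compare the two universal properties using model categories of strict objects, and our argument is close to theirs in spirit. The filtered circle was introduced independently by Raksit \cite{Rak}, through Postnikov filtrations of derived rings, and by Moulinos--Robalo--To\"en \cite{MRT}, through Witt vectors and affine stacks. Its relation to the formal group law $x+y+txy$, which underlies $(\dagger)$, is developed in \cite{MRT} and by Moulinos \cite{Mou}. The ring $\Z[t][e]/(e^2-te)$ used below is Moulinos's filtered $0$-sphere.

The closest earlier work is Antieau's account of Raksit's theorems \cite[\S8]{Ant25a}. An argument given there for Proposition 8.3, found with Devalapurkar, obtains the functions on the filtered circle by dualizing the bar construction of $\Z[z^{\pm1}]$ with its $(z-1)$-adic filtration. Our simplicial ring $H$ (Notation \ref{H}) is this bar construction, with $\Z[z]$ in place of $\Z[z^{\pm1}]$, so it is not new. In \cite{Ant25a} its dual is a nonconnective derived bialgebra, and filtered circle actions are coactions of that bialgebra. Our contribution is to let $H$ itself act, strictly and degree by degree, and to prove that this gives the whole theory. Another construction of the HKR filtration \cite[\S9]{Ant25b} does not directly produce the filtered circle action. The existing filtrations on $\HN$ and $\HP$ are compared by Annala--Pstr\k{a}gowski \cite{AP}.

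Several steps below follow earlier arguments. Comparing left adjoints through their right adjoints, and proving completeness by a splitting on free algebras, are as in \cite[\S6.2]{Rak}. The estimate for exhaustiveness is that of \cite{Ant19}. The free objects of \S\ref{ca-td} are, for $t=0$ and $t=1$, the classical rings of differential and difference polynomials.

\subsection{Notation and terminology}\label{in-nt}

Gradings are by $\Z$. We call the grading \emph{weight} and write it as a superscript, and it never contributes a sign. \emph{Degree} means simplicial or homological degree. The variable $t$ has weight $-1$, and $k$ denotes one of the graded rings
\[
  \Z[t],\qquad \Z=\Z[t]/(t),\qquad \Z[t^{\pm1}].
\]
A graded $\Z[t]$-module is the same as a filtered abelian group $\cdots\to X^{i+1}\to X^i\to\cdots$. Derived reduction modulo $t$ gives the associated graded object, and inverting $t$ gives the underlying object. A filtration is \emph{$\Z_{\ge0}$-indexed} if $X^{i+1}\to X^i$ is an equivalence for $i<0$, and \emph{complete} if the homotopy limit of the $X^i$ vanishes.

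We write $N$ for normalized chains. The shuffle map makes $N$ lax symmetric monoidal, and for a simplicial commutative ring $X$, elements of odd degree in $NX$ square to zero. We use the Dold--Kan and Eilenberg--Zilber theorems freely \cite[Chapter 8]{Wei}.

We replace $B$, functorially, by a cofibrant $A$-algebra with each $B_n$ a polynomial algebra over $A_n$. Then $\LO^i_{B/A}$ is represented by the simplicial module $[n]\mapsto\Omega^i_{B_n/A_n}$.

\section{Circle algebras}\label{ca}

We first work in a single simplicial degree (\S\ref{ca-td}). We then assemble the degrees (\S\ref{ca-df}) and compute the homotopy of the free objects (\S\ref{ca-fr}).

\subsection{Twisted derivations}\label{ca-td}

Fix an ordinary commutative ring $R$ and a finite pointed set $(I,*)$.

\begin{definition}
A \emph{$t$-derivation} of a graded commutative $R\otimes k$-algebra $X$ is an $R\otimes k$-linear map $\partial:X\to X$ that raises weight by $1$ and satisfies $(\dagger)$. An \emph{$I$-algebra} over $R$ is such an $X$ with commuting $t$-derivations $\partial_\sigma$, for $\sigma\in I$, such that $\partial_*=0$. It is in particular a graded module over the polynomial ring
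\[
  H(I):=k[\partial_\sigma:\sigma\in I]/(\partial_*).
\]
\end{definition}

\begin{lemma}\label{free}
Let $V$ be a free graded abelian group. The free $I$-algebra over $R$ on $V$ is the polynomial ring $R\otimes\Sym_k(H(I)\otimes V)$, with $\partial_\sigma$ acting on $H(I)\otimes V$ by multiplication.
\end{lemma}

\begin{proof}
Let $e$ have weight $-1$. A linear map $\partial$ is a $t$-derivation exactly when $x\mapsto x+e\,\partial x$ is an algebra map $X\to X[e]/(e^2-te)$. Hence a $t$-derivation of a polynomial ring can be prescribed freely on the variables, and an algebra map intertwines two $t$-derivations as soon as it does so on generators.

For two $t$-derivations $\partial,\partial'$ of $X$, the map
\[
  X\to X[e,e']/(e^2-te,\ e'^2-te'),\qquad x\mapsto x+e\,\partial x+e'\,\partial'x+ee'\,\partial\partial'x
\]
is a composite of two algebra maps. So is the map with $\partial'\partial$ in place of $\partial\partial'$. Thus $\partial$ and $\partial'$ commute as soon as they do so on generators.

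It follows that the ring in the statement is an $I$-algebra. Maps from it to an $I$-algebra $X$ correspond to $H(I)$-linear maps $H(I)\otimes V\to X$, and so to graded maps $V\to X$.
\end{proof}

\begin{notation}
Since $I$-algebras are defined by operations and equations, the functor $X\mapsto X^0$ from $I$-algebras to commutative $R$-algebras has a left adjoint. We denote it by $P\mapsto F_I(P/R)$. A pointed map $f:I\to I'$ turns an $I'$-algebra into an $I$-algebra by $\partial_\sigma:=\partial_{f(\sigma)}$. Thus $F_I(P/R)$ is a functor of $I$ and of the map $R\to P$.
\end{notation}

\subsection{Definitions}\label{ca-df}

Let $S:=\Delta^1/\partial\Delta^1$. The pointed set $S_n$ has $n$ elements besides the base point.

\begin{definition}\label{circle-alg}
A \emph{circle algebra} over $A$ is a simplicial graded commutative $A\otimes k$-algebra $X$, with a structure of $S_n$-algebra over $A_n$ on each $X_n$, such that
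\[
  \theta^*(\partial_\sigma x)=\partial_{\theta^*\sigma}(\theta^*x)
\]
for every simplicial operator $\theta$. These form a category $\cM_k(A)$. For $k=\Z$ we call its objects \emph{$h_+$-dg simplicial commutative $A$-algebras}. For $k=\Z[t]$ we call them \emph{filtered simplicial commutative $A$-algebras with filtered $\mathrm{S}^1$-action}.
\end{definition}

\begin{recollection}\label{model}
The algebras over a multi-sorted simplicial algebraic theory form a combinatorial simplicial model category \cite[\S7]{Rez}. Weak equivalences, fibrations and the cotensors $X^K$ are those of the underlying simplicial sets, and cofibrant objects are retracts of degreewise free ones.

This applies to $\cM_k(A)$: the theory in degree $n$ is that of $S_n$-algebras over $A_n$, with one sort for each weight. Every object is fibrant, being a simplicial group in each weight. The $\infty$-categories in Theorems \ref{thm-dR} and \ref{thm-HH} are those presented by these model categories. Restriction of scalars $\cM_k(A)\to\cM_{\Z[t]}(A)$ is right Quillen. Its derived left adjoint is the associated graded functor when $k=\Z$ and the underlying object functor when $k=\Z[t^{\pm1}]$.
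\end{recollection}

\begin{remark}\label{generic}
Let $k=\Z[t^{\pm1}]$. A graded $k$-algebra is determined by its part of weight zero, and $\partial\mapsto1+t\partial$ is a bijection from $t$-derivations to algebra endomorphisms. Hence $\cM_k(A)$ is the category of simplicial commutative $A$-algebras with an action of the free commutative monoid $E$ on the pointed simplicial set $S$.

This $E$ is the nerve of the monoid $\mathbb{N}$. Its inclusion into the nerve of $\Z$, the usual simplicial model of the group $\mathrm{S}^1$, is a weak equivalence. By rectification of diagrams \cite[Propositions 4.2.4.4 and A.3.3.8]{HTT}, $\cM_k(A)$ therefore presents the $\infty$-category of simplicial commutative $A$-algebras with $\mathrm{S}^1$-action.
\end{remark}

\subsection{Free circle algebras}\label{ca-fr}

\begin{construction}\label{F}
Define $F_k(B/A)\in\cM_k(A)$ by
\[
  F_k(B/A)_n:=F_{S_n}(B_n/A_n).
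\]
The same formula defines $F_k(P/R)$ for a map of ordinary rings, viewed as constant simplicial rings. Note that $F_k(B/A)$ is the diagonal of the bisimplicial ring $[p]\mapsto F_k(B_p/A_p)$. By Lemma \ref{free}, $F_k(B/A)_n$ is a polynomial ring over $A_n\otimes k$ on variables of weight $\ge0$.
\end{construction}

\begin{proposition}\label{adj}
The circle algebra $F_k(B/A)$ is cofibrant, and it is initial in the $\infty$-category of circle algebras $X$ with an $A$-algebra map $B\to X^0$. Moreover,
\[
  k\otimes_{\Z[t]}F_{\Z[t]}(B/A)\cong F_k(B/A).
\]
\end{proposition}

\begin{proof}
A map $B\to X^0$ extends uniquely in each degree to a map of $S_n$-algebras, and by uniqueness these extensions commute with the simplicial operators. So $F_k(-/A)$ is left adjoint to $X\mapsto X^0$. The latter functor preserves fibrations, weak equivalences and cotensors. Hence $F_k(B/A)$ is cofibrant, and there is an isomorphism of simplicial mapping spaces
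\[
  \Map(F_k(B/A),X)\cong\Map(B,X^0).
\]
Both sides are derived mapping spaces, which gives initiality. The last claim holds because restriction of scalars does not change $X^0$.
\end{proof}

\begin{notation}\label{H}
Let $G:=\Z[S]/\Z[*]$, a simplicial abelian group placed in weight $1$. Then $NG=\Z\epsilon$, where $\epsilon$ is the nondegenerate $1$-simplex. The simplicial ring
\[
  H:=H(S_\bullet)=k\otimes\Sym(G)
\]
acts on every circle algebra $X$. Through the shuffle map, the cycle $\epsilon\in N_1H$ acts on $NX$.
\end{notation}

\begin{lemma}\label{tor}
The inclusion $\Z\oplus G\to\Sym(G)$ is a homotopy equivalence of simplicial graded abelian groups.
\end{lemma}

\begin{proof}
Number the non-base points of $S_n$ as $1,\dots,n$. The inner face $d_i$ identifies $i$ with $i+1$, and the outer faces send $1$ or $n$ to the base point. So $\Sym(G)$ is the bar construction $[n]\mapsto\Z[x]^{\otimes n}$ of the augmented ring $\Z[x]$, and its homotopy is $\Tor_*^{\Z[x]}(\Z,\Z)$. The resolution $\Z[x]\xrightarrow{x}\Z[x]$ of $\Z$ shows that this is $\Z\oplus\Z\epsilon$. Thus $N\Sym^j(G)$ is acyclic for $j\ge2$. As a bounded below complex of free abelian groups, it is contractible. The Dold--Kan correspondence turns the contraction into a simplicial homotopy.
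\end{proof}

\begin{proposition}\label{hkr}
Let $P$ be a polynomial algebra over an ordinary ring $R$, on variables $x_a$. Then $\pi_*F_k(P/R)$ is the exterior algebra over $P\otimes k$ on the classes $\epsilon x_a$, which have degree $1$ and weight $1$.
\end{proposition}

\begin{proof}
Let $V$ be the free abelian group on the $x_a$. By Lemma \ref{free},
\[
  F_k(P/R)=R\otimes k\otimes\Sym(\Sym(G)\otimes V)
\]
as a simplicial graded ring. A functor applied degreewise preserves simplicial homotopies. So by Lemma \ref{tor}, the inclusion of the subring
\[
  R\otimes k\otimes\Sym((\Z\oplus G)\otimes V)=P\otimes k\otimes\bigotimes_a\Sym(G\otimes x_a)
\]
is a homotopy equivalence. Now apply Lemma \ref{tor} again to each tensor factor, and use the K\"unneth formula.
\end{proof}

\section{Homotopy-coherent cochain complexes}\label{dg}

In this section $k=\Z$, so that $t=0$. We observe in \S\ref{dg-co} that the normalized chains of a circle algebra carry a strict de Rham differential. In \S\ref{dg-dr} we identify it on $F_\Z(B/A)$.

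\subsection{Cohomology}\label{dg-co}

\begin{construction}
A \emph{mixed algebra} is a weight-graded commutative dg ring $(M,b)$ with a derivation $\epsilon$ of degree $1$ and weight $1$, such that $\epsilon^2=0$ and $b\epsilon+\epsilon b=0$.

For $X\in\cM_\Z(A)$, the action of $\epsilon$ makes $NX$ a mixed algebra over $NA$. The two equations hold because $\epsilon$ is a cycle of odd degree in $NH$. The Leibniz rule for the action $G\otimes X\to X$ is an identity between simplicial maps $G\otimes X\otimes X\to X$, and it passes to $NX$ because $N$ is lax symmetric monoidal. The maps $\epsilon:NX^i[1]\to NX^{i+1}$ are the \emph{differentials} of $X$.
\end{construction}

\begin{definition}\label{type}
Let $u$ be a symbol of degree $-2$. The \emph{cohomology type} of a mixed algebra $M$ is the filtered commutative dg ring
\[
  |M|^{\ge i}:=\Bigl(\prod_{j\ge i}M^ju^j,\ b+u\epsilon\Bigr),
\]
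multiplied as power series. It is complete, with $\gr^i=M^i[-2i]$, so the construction preserves quasi-isomorphisms. For $X\in\cM_\Z(A)$ we put $|X|^{\ge\star}:=|NX|^{\ge\star}$. This is a filtered commutative dg $NA$-algebra, and hence a filtered $\mathrm{E}_\infty$-$A$-algebra.
\end{definition}

\subsection{The derived de Rham complex}\label{dg-dr}

\begin{recollection}\label{illusie}
For a map $R\to P$ of ordinary rings, regard $\Omega^\bullet_{P/R}$ as a mixed algebra, with $\Omega^j$ in degree $j$ and weight $j$, with $b=0$, and with $\epsilon=d$. Taking normalized chains in the variable $p$ and totalizing gives a mixed algebra
\[
  W:=\Tot_p\,\Omega^\bullet_{B_p/A_p},\qquad W^j\simeq\LO^j_{B/A}[j].
\]
Then $|W|^{\ge i}$ is the product totalization of the double complex $N\Omega^{\ge i}_{B_\bullet/A_\bullet}$. This is the definition of $\dR^{\ge i}_{B/A}$ and of its multiplication \cite[\S VIII.2.1]{Ill}.
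\end{recollection}

\begin{proposition}\label{phi}
For a polynomial algebra $P$ over an ordinary ring $R$, there is a natural quasi-isomorphism of mixed algebras $\phi:\Omega^\bullet_{P/R}\to NF_\Z(P/R)$. It induces a quasi-isomorphism of mixed algebras $W\to NF_\Z(B/A)$, which is the identity of $NB$ in weight zero.
\end{proposition}

\begin{proof}
Let $Z^j$ be the group of cycles of degree $j$ and weight $j$ in $NF_\Z(P/R)$. Then $(Z^\bullet,\epsilon)$ is a commutative differential graded $R$-algebra in which odd elements square to zero, and $Z^0=P$. The universal property of the ordinary de Rham complex gives a natural map $\phi:\Omega^\bullet_{P/R}\to Z^\bullet$. It sends $dx_a$ to $\epsilon x_a$, so it is a quasi-isomorphism to $NF_\Z(P/R)$ by Proposition \ref{hkr}.

For the second claim, take the composite
\[
  W\xrightarrow{\ \phi\ }\Tot_p\,NF_\Z(B_p/A_p)\longrightarrow NF_\Z(B/A),
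\]
where the second arrow is the shuffle map from the total complex of a bisimplicial group to the chains of its diagonal. The first arrow is a quasi-isomorphism because the double complexes lie in the first quadrant. The second is one by Eilenberg--Zilber. It respects products and the action of $\epsilon$, since both are defined by shuffle maps, and shuffle maps are natural, associative and commutative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dR}]
Put $\LO^{+\bullet}_{B/A}:=F_\Z(B/A)$. Part (\emph{a}) is Proposition \ref{adj}. Parts (\emph{b}) and (\emph{c}) hold for $W$ by Recollection \ref{illusie}, and Proposition \ref{phi} transfers them to $F_\Z(B/A)$.
\end{proof}

\section{Filtered circle actions}\label{fc}

We now take $k=\Z[t]$ and put $\HH_\fil(B/A):=F_{\Z[t]}(B/A)$. We identify this object in \S\ref{fc-hh}, and use it in \S\ref{fc-hp} to filter the standard complexes for $\HN$ and $\HP$.

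\subsection{HKR-filtered Hochschild homology}\label{fc-hh}

\begin{proof}[Proof of Theorem \ref{thm-HH}]
Write $X=\HH_\fil(B/A)$. Each $X_n$ is a polynomial ring over $A_n[t]$ on variables of weight $\ge0$. So $t:X^{i+1}\to X^i$ is injective for all $i$ and bijective for $i<0$.

(\emph{a}) By Proposition \ref{adj}, $X$ is initial among all $\Z$-indexed objects. It lies in the full subcategory of $\Z_{\ge0}$-indexed ones, so it is initial there too.

(\emph{b}) By the same proposition, $X^0=X[t^{-1}]^0\cong F_{\Z[t^{\pm1}]}(B/A)^0$. By Remark \ref{generic}, this is the free $A$-algebra with $\mathrm{S}^1$-action on $B$, which is $\HH(B/A)$.

(\emph{c}) Since $X$ is cofibrant, $\gr\,X=X/t\cong F_\Z(B/A)=\LO^{+\bullet}_{B/A}$.

(\emph{d}) By Proposition \ref{hkr}, the homotopy of $F_{\Z[t]}(B_p/A_p)^i$ is spanned over $B_p$ by the classes $t^{j-i}(\epsilon x_{a_1})\cdots(\epsilon x_{a_j})$ with $j\ge i$. So it lies in degrees $\ge i$, for every $p$. By the spectral sequence of a bisimplicial group, the diagonal $X^i$ is $i$-connective. Hence the homotopy limit of the $X^i$ vanishes.
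\end{proof}

\subsection{Negative and periodic cyclic homology}\label{fc-hp}

\begin{construction}
Let $M:=N\HH_\fil(B/A)$. Using $t$, regard the $M^j$ as subcomplexes of $M^0$, with $M^j=M^0$ for $j\le0$. Then $\epsilon$ becomes an operator on $M^0$ with $\epsilon M^j\subseteq M^{j+1}$.

Setting $t=1$ identifies $H$ with the monoid ring $\Z[E]$ of Remark \ref{generic}. By Lemma \ref{tor}, $\Z[\epsilon]/(\epsilon^2)\to N\Z[E]$ is a quasi-isomorphism of augmented dg rings. So $(M^0,b,\epsilon)$ is the mixed complex of the circle action on $\HH(B/A)$. The homotopy fixed points and the Tate construction of that action are therefore
\[
  \HN(B/A)\simeq M^0[[u]],\qquad \HP(B/A)\simeq M^0((u)),
\]
with differential $b+u\epsilon$ \cite[\S2]{Hoy}. In either complex, let $\fil^i$ consist of the series $\sum_s m_su^s$ with $m_s\in M^{i+s}$ for all $s$. This is a subcomplex, because $\epsilon M^j\subseteq M^{j+1}$.
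\end{construction}

\begin{lemma}\label{amplitude}
Suppose that $\pi_mB=0$ for $m>a$ and that $\mathrm{L}_{B/A}$ has Tor-amplitude in $[0,1]$. Then $\LO^j_{B/A}$ has no homotopy above degree $j+a$.
\end{lemma}

\begin{proof}
Let $R=\pi_0B$. Represent $R\otimes_B\mathrm{L}_{B/A}$ by a complex of flat $R$-modules in degrees $0$ and $1$, and let $K$ be the corresponding simplicial module. Derived exterior powers can be computed on degreewise flat modules \cite[\S I.4.2.2]{Ill}, so $\bigwedge^jK$ represents $R\otimes_B\LO^j_{B/A}$. Since $K$ is generated by simplices of dimension $\le1$, the module $K^{\otimes j}$ and its quotient $\bigwedge^jK$ are generated by simplices of dimension $\le j$. Thus $N\bigwedge^jK$ is a complex of flat modules in degrees $0,\dots,j$. It follows that each $\pi_m(B)\otimes_B\LO^j_{B/A}$ has no homotopy above degree $j$. We conclude by induction on the Postnikov tower of $B$.
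\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-HP}]
Part (\emph{a}) is contained in Theorems \ref{thm-dR} and \ref{thm-HH}. We prove (\emph{b}).

\emph{Graded pieces.} We have $\gr\,M=NF_\Z(B/A)$, which vanishes in negative weights. Substituting $j=i+s$ in the definition of $\fil^i$ gives
\[
  \gr^i\HN=u^{-i}\,|\gr\,M|^{\ge i},\qquad \gr^i\HP=u^{-i}\,|\gr\,M|^{\ge0}.
\]
Theorem \ref{thm-dR}(\emph{c}) identifies these as claimed.

\emph{Completeness.} Each $M^j$ is $j$-connective, by \S\ref{fc-hh}. The filtered complex $\fil^\star\HN$ is the homotopy limit of its truncations modulo $u^r$. Each truncation is a finite extension of the complete filtered complexes $M^{\star+s}[-2s]$, so $\fil^\star\HN$ is complete. The quotient $\fil^i\HP/\fil^i\HN$ has an exhaustive increasing filtration with pieces $M^{i-s}[2s]$ for $s\ge1$. It is therefore $i$-connective, and so $\fil^\star\HP$ is complete as well.

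\emph{Exhaustiveness.} For $i\le0$, both $\HN/\fil^i$ and $\HP/\fil^i$ are the complex
\[
  Q_i=\prod_{s\ge0}(M^0/M^{i+s})\,u^s.
\]
By Lemma \ref{amplitude}, $\gr^jM$ has no homology above degree $2j+a$. Hence $(M^0/M^{i+s})u^s$ has none above degree $2(i+s-1)+a-2s=2i+a-2$. The same bound holds for $Q_i$, which is a homotopy limit of finite extensions of these complexes. So the colimit of the $Q_i$ as $i\to-\infty$ is acyclic.
\end{proof}

\section{Comparison with derived rings}\label{cp}

It remains to check that Definition \ref{circle-alg} agrees with the definitions of \cite{Rak}. We recall those in \S\ref{cp-df}, construct a comparison functor in \S\ref{cp-fn}, and show in \S\ref{cp-eq} that it is an equivalence.

\subsection{Definitions}\label{cp-df}

\begin{recollection}\label{derived}
Let $\cC_k$ be the derived $\infty$-category of graded $k$-modules. According to the choice of $k$, it consists of filtered, graded or plain complexes of abelian groups. Let $\cD_k$ be the $\infty$-category of derived commutative algebras in $\cC_k$ \cite[\S\S4.2--4.3]{Rak}. We use only its formal features:
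\begin{itemize}
\item It has limits and colimits. The forgetful functor $\cD_k\to\cC_k$ is conservative, preserves limits and sifted colimits, and takes finite coproducts to tensor products.
\item Its discrete objects are the ordinary graded commutative $k$-algebras, and the free algebra functor $\LSym$ agrees with $\Sym_k$ on free modules.
\item The adjunction between extension and restriction of scalars along $\Z[t]\to k$ lifts to derived algebras.
\end{itemize}
In particular, a simplicial graded $k$-algebra $X$ has a geometric realization $\|X\|\in\cD_k$.

One then specifies a cocommutative coalgebra $\mathbb{T}^\vee_k$ in $\cD_k$. For $k=\Z[t^{\pm1}]$ it is the ring of cochains $\Z^{\mathrm{S}^1}$. For $k=\Z[t]$ it is defined to be the Postnikov filtration of $\Z^{\mathrm{S}^1}$, with the unique such structure lifting that of $\Z^{\mathrm{S}^1}$. For $k=\Z$ it is the associated graded of the latter \cite[\S6.1]{Rak}. Let $\cR_k(A)$ be the $\infty$-category of $\mathbb{T}^\vee_k$-comodules in derived $A$-algebras. These are the $\infty$-categories of \cite[Definitions 5.1.10 and 6.1.8]{Rak}, and their connective objects are the simplicial commutative algebras meant in the theorems there.
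\end{recollection}

\begin{theorem}\label{compare}
There is an equivalence $\Phi$ from the $\infty$-category presented by $\cM_k(A)$ to the full subcategory of connective objects in $\cR_k(A)$. It lifts $X\mapsto\|X\|$, and it commutes with derived base change along $\Z[t]\to k$.
\end{theorem}

\subsection{The comparison functor}\label{cp-fn}

The tensor product on $\cD_k$ is the coproduct. Let $D$ be a coalgebra in $\cD_k$, with cobar construction $D^{\otimes\bullet}$. A $D$-comodule is then the same as a map of cosimplicial objects $D^{\otimes\bullet}\to Y^\bullet$ for which the maps $D^{\otimes p}\otimes Y^0\to Y^p$ given by an end vertex are equivalences \cite[\S4.2.2]{HA}. We will obtain $Y^\bullet$ from the standard cochain complex of $H$.

\begin{construction}
Make $H(I)$ a cocommutative bialgebra, with counit $\partial_\sigma\mapsto0$ and coproduct
\[
  \partial_\sigma\mapsto\partial_\sigma\otimes1+1\otimes\partial_\sigma+t\,\partial_\sigma\otimes\partial_\sigma.
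\]
The rule $(\dagger)$ says that the unit and multiplication of an $I$-algebra $Y$ are $H(I)$-linear. So the graded modules $\Hom_k(H(I)^{\otimes p},Y)$, with the convolution product, form a cosimplicial commutative ring. The first coface uses the action on $Y$, the inner cofaces use the product of $H(I)$, and the last uses the counit.

Let $X\in\cM_k(A)$. A $q$-simplex of $X^{\Delta^m}$ is a map $f:\Delta^m\times\Delta^q\to X$. For $\sigma\in S_m$, put
\[
  (\partial_\sigma f)(\alpha,\beta):=\partial_{\alpha^*\sigma}\,f(\alpha,\beta).
\]
This makes $X^{\Delta^m}$ a simplicial object in $S_m$-algebras, and hence in $S_n$-algebras for any arrow $[m]\to[n]$. The operators are $A$-linear. Define a cosimplicial derived $A$-algebra by
\[
  C^p(X):=\lim_{[m]\to[n]}\ \bigl\|\Hom_k(H_n^{\otimes p},X^{\Delta^m})\bigr\|.
\]
The limit is taken in $\cD_k$, over the twisted arrow category of $\Delta$, the diagram being contravariant in $[m]$ and covariant in $[n]$.
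\end{construction}

Let $T:=\|H\|\in\cC_k$. By Lemma \ref{tor}, $T\simeq k\oplus k\epsilon$, so $T$ is dualizable.

\begin{lemma}\label{cochains}
There is a natural equivalence of algebras $\|X\|\simeq C^0(X)$, and there are natural equivalences of modules
\[
  C^p(X)\simeq\RHom_k(T^{\otimes p},\|X\|)\simeq(T^\vee)^{\otimes p}\otimes\|X\|.
\]
The first coface $\|X\|\to\RHom_k(T,\|X\|)$ is adjoint to the realization of the action $H\otimes_kX\to X$.
\end{lemma}

\begin{proof}
Put $Q_m=\|X^{\Delta^m}\|$. Since $H_n$ is free over $k$ and products are exact, the term at $[m]\to[n]$ is $\RHom_k(H_n^{\otimes p},Q_m)$. A limit of mapping objects over the twisted arrow category computes natural transformations \cite[Proposition 5.1]{GHN}. So $C^p(X)$ is the object of maps $H_\bullet^{\otimes p}\to Q_\bullet$ between simplicial objects of $\cC_k$. The inclusions of constant maps $X\to X^{\Delta^m}$ identify $Q_\bullet$ with the constant simplicial object $\|X\|$, and maps to a constant object are maps out of the colimit. This gives the equivalences.

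In this description, the first coface is adjoint to the colimit over $m$ of the actions $H_m\otimes Q_m\to Q_m$. That colimit is computed on the diagonal $[m]\mapsto(X^{\Delta^m})_m$. The map $f\mapsto f(\mathrm{id},\mathrm{id})$ from this diagonal to $X$ is $H$-linear, and it is a retraction of the inclusion of constant maps. This proves the last claim.
\end{proof}

Two facts follow from this formula. First, the map $C^p(k)\otimes C^0(X)\to C^p(X)$ is an equivalence, where $C^0\to C^p$ is the composite of last cofaces. Indeed, convolution with the image of an element of $X$ is multiplication by that element, so this map is the second equivalence of the lemma. Second, let $X\in\cM_{\Z[t]}(A)$ have no $t$-torsion, as is the case for cofibrant $X$. Then the map of cosimplicial algebras
\[\tag{$*$}
  k\otimes_{\Z[t]}C^\bullet(X)\to C^\bullet(k\otimes_{\Z[t]}X),
\]
given by extension of scalars on cochains, is an equivalence.

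\begin{lemma}\label{circle}
$C^\bullet(k)$ is the cobar construction of $\mathbb{T}^\vee_k$.
\end{lemma}

\begin{proof}
Since $k^{\Delta^m}=k$, we have $C^p(k)\simeq\lim_n\Hom_k(H_n^{\otimes p},k)$. The functor $\lim_n\Hom_k((-)_n,k)$ goes from simplicial cocommutative coalgebras to $\cD_k$. Because $T$ is dualizable, it takes the tensor powers of $H$ to coproducts. As $H$ is a commutative monoid in such coalgebras, $C^1(k)$ is a cocommutative coalgebra in $\cD_k$ with cobar construction $C^\bullet(k)$. As in $(*)$, this structure commutes with base change in $k$.

For $k=\Z[t^{\pm1}]$ we have $H=k[E]$, with the elements of $E$ grouplike. So $C^1(k)$ is the ring of cochains on the commutative monoid $E\simeq\mathrm{S}^1$. For $k=\Z[t]$, it follows that $C^1(k)$ lifts $\Z^{\mathrm{S}^1}$ with all its structure. Its underlying module $T^\vee$ is free on a class of degree and weight $0$ and a class of degree and weight $-1$, so it is the Postnikov filtration. These are the properties that define $\mathbb{T}^\vee_{\Z[t]}$. The case $k=\Z$ follows by base change.
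\end{proof}

Thus $A\otimes C^\bullet(k)\to C^\bullet(X)$ is an object $\Phi(X)$ of $\cR_k(A)$, with underlying algebra $\|X\|$. The functor $\Phi$ inverts weak equivalences, so it is defined on the $\infty$-category presented by $\cM_k(A)$. It commutes with derived base change by $(*)$.

\subsection{The equivalence}\label{cp-eq}

\begin{lemma}\label{free-to-free}
Let $K$ be a graded simplicial set, let $X$ be the free circle algebra on $K$, and let $V:=\|k[K]\|\in\cC_k$. For every $Y\in\cR_k(A)$, connective or not, restriction gives an equivalence
\[
  \Map_{\cR_k(A)}(\Phi X,Y)\to\Map_{\cC_k}(V,Y).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{free}, $X=A\otimes\Sym_k(H\otimes\Z[K])$. So the action map $T\otimes V\to\|X\|$ induces an equivalence $A\otimes\LSym(T\otimes V)\simeq\|X\|$. If $Y=\mathbb{T}_k^\vee\otimes Z$ is the cofree comodule on a derived $A$-algebra $Z$, we obtain
\[
  \Map_{\cR_k(A)}(\Phi X,Y)\simeq\Map_{A\text{-alg}}(\|X\|,Z)\simeq\Map_{\cC_k}(T\otimes V,Z)\simeq\Map_{\cC_k}(V,Y).
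\]
By the last claim of Lemma \ref{cochains}, this composite is the restriction map. A general $Y$ is the totalization of its cobar resolution by cofree comodules. That resolution splits after forgetting the coaction, so it is also a limit diagram in $\cC_k$. The claim follows by passing to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Both $\infty$-categories have a forgetful functor to graded spaces, and $\Phi$ commutes with these functors. By \cite[Corollary 4.7.3.16]{HA}, $\Phi$ is an equivalence provided that both forgetful functors are conservative, preserve geometric realizations and have left adjoints, and that $\Phi$ takes free objects to free objects.

Conservativity is clear, and Lemma \ref{free-to-free} gives the conditions on free objects. In $\cR_k(A)$, realizations are computed on underlying modules, and for connective modules on underlying spaces. For a simplicial object $X_\bullet$ of $\cM_k(A)$, the usual bijection between maps $\mathrm{diag}\,X_\bullet\to Y$ and maps $X_\bullet\to Y^{\Delta^\bullet}$ matches the maps that respect the operations. So realization in $\cM_k(A)$ is the diagonal, as it is for simplicial sets.
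\end{proof}

\begin{remark}[The theorems in their original form]
We spell out how the results of \S\S\ref{dg}--\ref{fc} pass through $\Phi$.

First, $\Map(\Phi F_k(B/A),Y)\simeq\Map(B,Y^0)$ for every $Y\in\cR_k(A)$, connective or not. For $B$ free on a simplicial set this is Lemma \ref{free-to-free}. Every $B$ is a geometric realization of such algebras, and both sides take realizations in $B$ to limits. So the three objects $\Phi F_k(B/A)$ are the objects called $\HH_\fil(B/A)$, $\LO^{+\bullet}_{B/A}$ and $\HH(B/A)$ in \cite{Rak}. The functor $\Phi$ preserves underlying algebras and base change, and by Lemma \ref{cochains} it preserves the action of $\epsilon$. Hence Theorem \ref{thm-HH} and Theorem \ref{thm-dR}(\emph{a}),(\emph{b}) hold with the definitions of \cite{Rak}.

Theorem \ref{thm-dR}(\emph{c}) also mentions the cohomology type. In \cite[Definition 5.2.4]{Rak} this is a symmetric monoidal equivalence onto complete filtered complexes, extending the brutal filtration of ordinary cochain complexes. Work over the base $\Z$, keeping track of the maps from the $A_p$. Then $\Phi F_\Z(B/A)$ is the realization of the $\Phi F_\Z(B_p/A_p)$, by Construction \ref{F}. By Proposition \ref{phi}, these terms have homotopy in weight $j$ only in degree $j$, and are naturally the ordinary dg algebras $\Omega^\bullet_{B_p/A_p}$. The cohomology type of \cite{Rak} therefore gives the completed realization of the filtered algebras $\Omega^{\ge\star}_{B_p/A_p}$, which is again $\dR^{\ge\star}_{B/A}$. The statement of Theorem \ref{thm-HP} involves none of these definitions.
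\end{remark}

\end{document}
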